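\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\bar{\mathcal{S}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\title{Fair growth of overloaded queues under linear weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
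Chan, Armony and Bambos proved that MaxWeight with a diagonal weight matrix drives the backlog of overloaded parallel queues along a ray. The ray does not depend on the arrival trace, and no policy follows it more slowly. We determine all weight matrices for which this is true, for parallel queues and for networks. They need be neither symmetric nor positive definite. For each of them we bound the deviation from the limit at every finite time, linearly in the arrival fluctuations and uniformly in the load. We then show that every positive fairness ratio attained by some policy is attained by one of these matrices, with the least possible growth. A single matrix does this approximately for all loads at once. For parallel queues with more than one capacity constraint, no deterministic rule based on the time and the current backlog does it exactly for all loads.
\end{abstract}

\section{Introduction}

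A switch, a call center or a hospital may receive more work than it can process for a long stretch of time. The scheduler cannot then prevent the backlog from growing, but it can decide where the backlog accumulates. \citet{CAB} call the outcome fair if the queues grow in prescribed proportions, and they seek the slowest growth with those proportions.

Their answer rests on a limit theorem. Let $X(t)$ be the backlog of overloaded parallel queues, scheduled by MaxWeight with weights $BX(t)$. If $B$ is a positive diagonal matrix, then $X(t)/t$ tends to a vector $\eta$ that depends on the arrivals only through their average (their Theorem 3.1). No policy grows more slowly in the same direction (their Theorem 4.1). Tuning $B$ steers $\eta$, but some proportions that other policies reach are missed. They ask whether a larger family of policies reaches more proportions, whether the theory extends to networks, and how fast the convergence is.

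For which weight matrices does the limit theorem hold? Our main result answers this for any open network with routing matrix $R$. It holds for all service sets if and only if $B$ is a nonsingular M-matrix and
\[
\ip{d}{B(I-R)d}>0\quad\text{for every $d$ that has entries of both signs.}
\]
Whenever it holds, it also holds in a finite-time form: $\|X(t)-t\eta\|$ is at most a constant times one plus the initial backlog plus the largest cumulative fluctuation of the arrivals. The constant is the same for all loads. This form applies directly to an overload of limited duration.

We use the enlarged family to reach every attainable positive fairness ratio at the optimal growth rate. We also determine how much of this can be done without knowing the load. All results concern individual arrival traces, and no probability model is assumed.

Section \ref{sec:model} sets up the model, and Section \ref{sec:dyn} proves the limit theorem. Section \ref{sec:control} treats fair control. Section \ref{sec:ex} works out examples, and Section \ref{sec:conc} concludes. The more technical proofs are in the Appendix.

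\medskip\noindent\textbf{Related Literature}

MaxWeight and its network version, back-pressure, are due to \citet{TE}. \citet{RB} and \citet{RBM} study Projective Cone Scheduling (PCS), in which $B$ is symmetric and positive definite with nonpositive off-diagonal entries. They prove stability inside the stability region. In overload, \citet{GT} find the most balanced growth vector of a sensor network. \citet{SW} characterize the fluid growth rates of generalized max-weight and $\alpha$-fair policies in multihop networks. Their policies include nonlinear weights, which we do not consider.

The closest finite-time result is Theorem 2 of \citet{STG}. For diagonally weighted back-pressure, it bounds the distance to the fluid solution, from any initial state, linearly in the cumulative fluctuations. It therefore already gives a rate in the diagonal setting of \citet{CAB}. Its proof represents the dynamics as a subgradient flow. That representation uses the symmetry and positive definiteness of $B(I-R)$. We obtain the bound around the growth ray without either property, for every matrix for which the limit theorem is true.

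Differentiating the maximal weight along a trajectory is a known device. \citet{HS} use it for best-response dynamics in monotone games; see also \citet{CKA}. \citet{BDW} use it to prove stability of a weighted MaxWeight policy in networks. Identity \eqref{eq:gap} below is an integrated form of this device. We use the order structure of the service region to dispense with monotonicity. The induction on faces in Lemma \ref{lem:rigid} is modeled on the oscillation inequalities of \citet{BE} and \citet{W}.

\section{The Queueing Model}\label{sec:model}

There are $Q$ queues and a finite nonempty set $\cS\subset\R_+^Q$ of service vectors. Vector inequalities are componentwise, and $x>0$ means that every entry is positive. A vector is \emph{mixed} if it has both a positive and a negative entry. Unmarked norms are Euclidean.

A fraction $R_{ij}\ge0$ of the work leaving queue $j$ joins queue $i$. We assume that $R$ has spectral radius less than one and put $T=I-R$. Thus $T^{-1}\ge I$ entrywise. Parallel queues are the case $T=I$. In slot $t=0,1,\dots$ the backlog evolves by
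\[
X(t+1)=X(t)+A(t)-TD(t),
\]
where $A(t)\ge0$ is the external arrival vector and $D(t)$ is the departure vector. For $\rho\in\R^Q_+$ define the fluctuation
\[
\sigma_\rho(t)=\max_{k\le t}\Big\|\sum_{j<k}(A(j)-\rho)\Big\|.
\]
A trace has \emph{load} $\rho$ if its time average tends to $\rho$, or equivalently if $\sigma_\rho(t)=o(t)$.

\subsection{(In)Stability Region}

Let $\bS$ consist of the members of $\cS$ with any subset of their entries set to zero, and let $\cP=\conv\bS$. This polytope is down-closed: if $0\le s\le s'\in\cP$, then $s\in\cP$. A \emph{policy} chooses $D(t)\in\cP$ with $D(t)\le X(t)$, and it may know the future. Under any policy, on a trace with load $\rho$, all limit points of $X(t)/t$ lie in
\[
\Psi(\rho)=\{\rho-Ts: s\in\cP\}\cap\R_+^Q.
\]
We call $\rho$ \emph{overloaded} if $0\notin\Psi(\rho)$, that is, if $T^{-1}\rho\notin\cP$.

\subsection{Fairness}

A fairness ratio is a vector $\theta\ge0$ with $\sum_q\theta_q=1$. A policy \emph{attains} $\theta$ on a trace if $X(t)/\|X(t)\|_1\to\theta$. For overloaded $\rho$, we call $\theta$ \emph{feasible} if some multiple of it lies in $\Psi(\rho)$, and we then put
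\[
\kappa^*(\rho)=\min\{\kappa:\kappa\theta\in\Psi(\rho)\}>0.
\]
If a policy attains $\theta$ on a trace with load $\rho$, then $\theta$ is feasible and $\liminf\|X(t)\|_1/t\ge\kappa^*(\rho)$. Accordingly, $\eta\in\Psi(\rho)$ is called \emph{efficient} if $\eta=0$ or if $\kappa\eta\notin\Psi(\rho)$ for all $0\le\kappa<1$.

\subsection{Scheduling with Linear Weights}

Let $B$ be any real $Q\times Q$ matrix. The \emph{$B$-policy} computes $w=BX(t)$ and selects $S\in\cS$ maximizing $\ip{w^+}{S}$. It withholds service from the queues with $w_q<0$ and sets $D_q(t)=\min\{S_q,X_q(t)\}$ for the others. A \emph{run} is a trajectory of this policy, with ties resolved in any way.

For positive diagonal $B$ nothing is withheld, and this is exactly the policy of \citet{CAB}. If $\cS=\bS$, as \citet{RBM} assume, it is the cone schedule that maximizes $\ip{BX}{S}$. Throughout, we write
\[
H=BT,\qquad G(d)=\ip{d}{Hd}.
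\]

\begin{definition}
The matrix $B$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $B$ is a nonsingular M-matrix: its off-diagonal entries are nonpositive and $B^{-1}\ge0$;
\item[(A2)] $G(d)>0$ for every mixed vector $d$.
\end{itemize}
\end{definition}

Suppose that $B$ has nonpositive off-diagonal entries, and write $B=cI-N$ with $N\ge0$. If $c$ exceeds the spectral radius of $N$, the Neumann series gives (A1). Otherwise a Perron vector $x$ of $N$ satisfies
\begin{equation}\label{eq:perron}
x\ge0,\qquad x\ne0,\qquad Bx\le0,
\end{equation}
and then $G(T^{-1}x)\le0$. Hence \emph{a matrix with nonpositive off-diagonal entries is admissible whenever $G$ is positive definite.} This covers diagonal MaxWeight and PCS for parallel queues. It also covers back-pressure, where $B=T^\top\Delta$ with $\Delta$ positive diagonal. Section \ref{sec:ex} gives admissible matrices for which $G$ is indefinite.

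We measure how far $s\in\cP$ is from maximal weight by its \emph{slack}
\[
r(s,w)=h(w)-\ip{w}{s}\ge0,\qquad h(w)=\max_{s'\in\cP}\ip{w}{s'}.
\]
The slack is affine in $s$. It is Lipschitz, subadditive and positively homogeneous in $w$. Since $h(w)=h(w^+)$,
\begin{equation}\label{eq:plus}
r(s,w^+)\le r(s,w).
\end{equation}
A \emph{fixed point} for $\rho$ is a vector $\eta\ge0$ such that
\begin{equation}\label{eq:fp}
\eta=\rho-Tp,\qquad p\in\cP,\qquad r(p,B\eta)=0.
\end{equation}

\section{Asymptotic Dynamics in Overload}\label{sec:dyn}

Statement (b) below is the conclusion of Theorems 3.1 and 4.1 of \citet{CAB}. We find its exact range of validity and show that it always improves to a finite-time bound.

\begin{theorem}\label{th:main}
Fix $R$. For a real $Q\times Q$ matrix $B$, the following are equivalent.
\begin{itemize}
\item[(a)] $B$ is admissible.
\item[(b)] For every $\cS$ and every overloaded $\rho$, there is an efficient $\eta\in\Psi(\rho)$ such that $X(t)/t\to\eta$ in every run on every trace with load $\rho$.
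\item[(c)] For every $\cS$ there is a constant $C=C(B,R,\cS)$ with the following property. For every $\rho\ge0$ there is an efficient $\eta\in\Psi(\rho)$ such that every run, on any trace, satisfies
\begin{equation}\label{eq:rate}
\|X(t)-t\eta\|\le C\big(1+\|X(0)\|+\sigma_\rho(t)\big)\qquad\text{for all }t.
\end{equation}
\end{itemize}
When these hold, $\eta$ is the unique fixed point for $\rho$.
\end{theorem}

The linear dependence on $\sigma_\rho(t)$ is optimal, because a burst in slot $t-1$ appears in full in $X(t)$. On a trace of bounded burstiness the error is bounded for all time. For i.i.d.\ arrivals of finite variance, Doob's inequality gives $\mathbb E\|X(t)/t-\eta\|^2=O(1/t)$.

If $H$ is symmetric and positive definite, \eqref{eq:fp} is the first-order condition for minimizing $G(T^{-1}\rho-p)$ over $p\in\cP$. So $\eta$ minimizes $G(T^{-1}\eta)$ over $\Psi(\rho)$, which recovers the convex program of \citet{CAB}. This description fails in general (Example \ref{ex:two}).

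Clearly (c) implies (b). We first give a short direct proof that (a) implies (b), which also produces the fixed point. We then prove that (a) implies (c) and that (b) implies (a). Until Section \ref{sec:nec}, $B$ is admissible. Constants denoted by $C$ depend only on $B,R,\cS$ and may change from line to line.

\subsection{Structural Properties}

The first lemma is proved in the Appendix.

\begin{lemma}\label{lem:str}
\begin{itemize}
\item[(i)] If $d\ge0$ and $d\neq0$, some $q$ has $d_q>0$ and $(Hd)_q>0$. In particular, $Bx$ has a positive entry for every nonzero $x\ge0$.
\item[(ii)] $G(d)\ge0$ unless $d>0$ or $d<0$.
\item[(iii)] Let $s\le s'$ be points of $\cP$ with $s_q<s'_q$. If $r(s,w)=0$, then $w_q\le0$. If $r(s',w)=0$, then $w_q\ge0$.
\item[(iv)] In every run, $D(t)$ is a convex combination of vectors $S\in\bS$ with $r(S,BX(t))\le C$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:unique}
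Each $\rho$ has at most one fixed point, and a fixed point is efficient.
\end{lemma}

\begin{proof}
Let $\eta=\rho-Tp$ and $\eta'=\rho-Tp'$ be distinct fixed points, and put $d=p-p'$. Then $B\eta'-B\eta=Hd$ and $\ip{B\eta}{d}\ge0\ge\ip{B\eta'}{d}$. Hence $G(d)\le0$, so $d$ is not mixed. By symmetry assume $d\ge0$. Lemma \ref{lem:str}(iii) gives $(B\eta')_q\le0\le(B\eta)_q$ whenever $d_q>0$. This contradicts part (i).

Next suppose that $\eta\ne0$ and $\kappa\eta=\rho-Ts$ with $s\in\cP$ and $\kappa<1$. Then $s-p=(1-\kappa)T^{-1}\eta\ge0$. By (i), some $q$ has $s_q>p_q$ and $(B\eta)_q>0$. This contradicts (iii).
\end{proof}

\subsection{Existence of the Limit}

\begin{proposition}\label{prop:limit}
Every $\rho\ge0$ has a fixed point $\eta$, and $X(t)/t\to\eta$ in every run on every trace with load $\rho$.
\end{proposition}

\begin{proof}
Fix such a run. By the Arzel\`a--Ascoli theorem, every sequence of integers $n\to\infty$ has a subsequence along which $n^{-1}\sum_{k<nt}D(k)$ converges locally uniformly. The limit is $\int_0^ts(u)\,du$ for a measurable $s$ with values in $\cP$. Then
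\[
X(\lfloor nt\rfloor)/n\to x(t)=t\rho-T\int_0^ts(u)\,du\ge0.
\]
Put $w=Bx$. Lemma \ref{lem:str}(iv) gives $r(D(k),BX(k)/n)\le C/n$. The departures converge weakly, the scaled backlogs converge locally uniformly, and $r$ is affine in its first argument. Therefore $r(s(t),w(t))=0$ almost everywhere. By Lemma \ref{lem:unique}, it suffices to show that $x(1)$ is a fixed point.

For almost every $t$, the nonnegative function $u\mapsto r(s(t),w(u))$ vanishes and is differentiable at $u=t$. Hence
\[
\frac{d}{dt}h(w(t))=\ip{\dot w(t)}{s(t)}=\ip{B\rho}{s(t)}-G(s(t)).
\]
Let $\bar s=t^{-1}\int_0^ts$. Integrating, and subtracting $\ip{w(t)}{\bar s}=t\ip{B\rho}{\bar s}-tG(\bar s)$, we obtain
\begin{equation}\label{eq:gap}
r(\bar s,w(t))=tG(\bar s)-\int_0^tG(s(u))\,du=-\frac1{2t}\int_0^t\!\!\int_0^tG\big(s(a)-s(b)\big)\,da\,db.
\end{equation}

Suppose that $x$ has no zero in $(0,1]$. Then $w(a)$ has a positive entry for each $a\in(0,1]$. By Lemma \ref{lem:str}(iii), for almost every $a$ no point of $\cP$ exceeds $s(a)$ in all coordinates. So $s(a)-s(b)$ is almost never strictly positive or strictly negative, and the last integrand in \eqref{eq:gap} is nonnegative by (ii). Thus $r(\bar s,w(1))=0$ for $t=1$, and $x(1)=\rho-T\bar s$ is a fixed point.

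If $x$ has a zero in $(0,1]$, then $0\in\Psi(\rho)$, so $0$ is the unique fixed point. If $x(1)$ were nonzero, the preceding argument, started at the last zero of $x$ before time $1$, would produce a nonzero fixed point. Hence $x(1)=0$.
\end{proof}

\subsection{Deviations from the Limit}

The proof just given yields no rate. To get one, we isolate the difference between the ideal and the actual cumulative service.

\begin{definition}
Let $\eta=\rho-Tp$ be the fixed point of some $\rho\ge0$, and let $\eps>0$. An \emph{$\eps$-path} is a Lipschitz function $z$ on a compact interval $[0,\bar t]$ such that $z(0)=0$ and
\[
\dot z(t)=p-\sum_{S\in\bS}\alpha_S(t)S\quad\text{a.e.},
\]
where $\alpha(t)$ is a probability vector, and such that $x(t)=t\eta+Tz(t)$ satisfies
\[
x(t)\ge-\eps\one,\qquad r(S,Bx(t))\le\eps\ \text{ whenever }\alpha_S(t)>0.
\]
We say that $S$ is \emph{used} at time $t$ if $\alpha_S(t)>0$.
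\end{definition}

\begin{proposition}\label{prop:path}
There is $C_0=C_0(B,R,\cS)$ such that every $\eps$-path satisfies $\max_t\|z(t)\|\le C_0\eps$.
\end{proposition}

The proof is in the Appendix. The constant depends on neither the horizon nor the load.

\begin{proof}[Proof that (a) implies (c)]
Fix a run and a time $t$. Let $U=1+\|X(0)\|+\sigma_\rho(t)$ and $v=B\eta$, and let $K\ge1$ be an integer to be chosen. On $[0,t]$, put $z(u)=0$ for $u\le K$ and $\dot z(u)=p-D(\lfloor u\rfloor)$ for $u>K$. Before time $K$, let $\alpha$ represent $p$; the vectors used then have slack zero. Afterwards take $\alpha$ from Lemma \ref{lem:str}(iv). Write $Z=\max\|z\|$. For integers $k\le t$,
\begin{equation}\label{eq:close}
\|X(k)-k\eta-Tz(k)\|\le C(U+K).
\end{equation}
Since $\eta\ge0$, it follows that $x(u)\ge-C(U+K)\one$ for all $u\le t$.

Suppose $S$ is used at $u\in[k,k+1)$ with $k\ge K$. By \eqref{eq:close}, $r(S,kv+Hz(u))\le C(U+K)$. Hence $k\,r(S,v)\le C(U+K+Z)$. By subadditivity,
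\[
r(S,Bx(u))\le r(S,kv+Hz(u))+r(S,v)\le C(U+K+Z/K).
\]
So $z$ is an $\eps$-path with $\eps=C_1(U+K+Z/K)$, where $C_1$ does not depend on $K$. Choose $K=\lceil2C_0C_1\rceil$. Proposition \ref{prop:path} then gives $Z\le CU$, and \eqref{eq:close} gives \eqref{eq:rate}. Efficiency follows from Lemma \ref{lem:unique}.
\end{proof}

\subsection{Necessity of the Conditions}\label{sec:nec}

\begin{proof}[Proof that (b) implies (a)]
We consider in turn the three ways in which admissibility can fail. Each counterexample starts empty and has two service vectors.

Suppose $B_{ij}>0$ for some $i\ne j$. Let $\rho$ be the unit vector $e_j$, let $A(t)\equiv\rho$, and take $\cS=\{\frac12T^{-1}\rho,\,Me_i\}$. Coordinate $j$ shows that $\rho$ is overloaded. For large $M$, the policy selects $Me_i$ at every state $te_j$ with $t>0$, so nothing is ever served. The limit is $\rho$. It is not efficient, because $\rho/2\in\Psi(\rho)$.

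Suppose the off-diagonal entries are nonpositive but (A1) fails. Take $\rho=x$ from \eqref{eq:perron}, $A(t)\equiv\rho$ and $\cS=\{\frac12T^{-1}\rho,\,0\}$. The load is overloaded, and the policy may select $0$ forever. Again the limit $\rho$ is not efficient.

Finally, suppose (A1) holds and $G(d)\le0$ for some mixed $d$. Choose $w>0$ orthogonal to $d$, so large that $w'=w+Hd>0$. Then $\eta=B^{-1}w$ and $\eta'=B^{-1}w'=\eta+Td$ are positive and distinct. Let $s=MT^{-1}\one$, with $M>0$ so large that $s'=s-d>0$. Put
\[
\cS=\{s,s'\},\qquad\rho=\eta+Ts=\eta'+Ts'>0.
\]
We have $\ip{w}{s-s'}=0$ and $\ip{w'}{s-s'}=G(d)\le0$. So $s$ has maximal weight for $w$, and $s'$ has maximal weight for $w'$. The load is overloaded because $\ip{w}{T^{-1}\rho}>\ip{w}{s}=h(w)$. Let $A(0)$ be a large multiple of $\eta$, and let $A(t)=\rho$ afterwards. Selecting $s$ forever is a run with limit $\eta$. If $A(0)$ is instead a large multiple of $\eta'$, selecting $s'$ forever is a run with limit $\eta'$. So (b) fails, and Theorem \ref{th:main} is proved.
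\end{proof}

\section{Fair Control via the $B$ Matrix}\label{sec:control}

Fix a fairness ratio $\theta>0$. Let $\mu>0$ be the multiple of $T^{-\top}\one$ with $\ip{\mu}{\theta}=1$, and define
\[
L=\diag(\mu_q/\theta_q)-\mu\mu^\top.
\]
By the Cauchy--Schwarz inequality, $L$ is positive semidefinite and its kernel is spanned by $\theta$. Since $T^\top\mu>0$, the off-diagonal entries of $T^\top L$ are strictly negative. For parallel queues, $\mu=\one$.

\subsection{Control with Minimal Workload}

The next theorem settles the question about PCS in \citet{CAB}. Part (ii) treats their model literally, with no withholding of service.

\begin{theorem}\label{th:control}
Let $\rho$ be overloaded and let $\theta>0$.
\begin{itemize}
\item[(i)] If $\theta$ is feasible, there is an admissible $B$ whose fixed point is $\kappa^*(\rho)\theta$. For parallel queues it is a PCS matrix.
\item[(ii)] Let $T=I$, and allow only policies with $D(t)=\min\{S(t),X(t)\}$ and $S(t)\in\cS$. Suppose that such a policy attains $\theta$ on some trace with load $\rho$. Then
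\[
\kappa^\circ=\min\{\kappa:\rho-\kappa\theta\in\conv\cS\}
\]
exists, and that policy has $\liminf\|X(t)\|_1/t\ge\kappa^\circ>0$. Moreover, there is a PCS matrix $B$ such that the rule $S(t)\in\arg\max_{S\in\cS}\ip{BX(t)}{S}$ gives $X(t)/t\to\kappa^\circ\theta$ on every trace with load $\rho$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $p=T^{-1}(\rho-\kappa^*\theta)\in\cP$, and fix a finite system of inequalities that defines $\cP$. For small $\eps>0$, the point $p+\eps T^{-1}\theta$ lies outside $\cP$. So some inequality is active at $p$ and has an outer normal $v$ with $\ip{v}{T^{-1}\theta}>0$. After scaling,
\begin{equation}\label{eq:normal}
r(p,v)=0,\qquad\ip{v}{T^{-1}\theta}=1.
\end{equation}
Define
\begin{equation}\label{eq:design}
B=vv^\top T^{-1}+MT^\top L.
\end{equation}
For large $M$ its off-diagonal entries are negative. The matrix $H=vv^\top+MT^\top LT$ is symmetric. It is positive definite, because $v$ is not orthogonal to $T^{-1}\theta$, which spans the kernel of the second term. Hence $B$ is admissible. Since $B\theta=v$, the vector $\kappa^*\theta$ is its fixed point.

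(ii) Let $\delta>0$ be the $\ell_1$ distance from $\rho$ to $\cP$. Under any policy, $\liminf\|X(t)\|_1/t\ge\delta$. If $\theta>0$ is attained, all queues therefore diverge, and eventually $D(t)=S(t)$. So every limit point $\kappa\theta$ of $X(t)/t$ has $\rho-\kappa\theta\in\conv\cS$. No $\kappa\le0$ has this property, since $\rho\notin\cP$. This proves the first assertion.

Put $p=\rho-\kappa^\circ\theta$. As in (i), there is $v$ with $\ip v\theta=1$ such that $p$ maximizes $\ip{v}{\cdot}$ over $\conv\cS$. This $v$ may have negative entries. Define $B$ by \eqref{eq:design}, with
\begin{equation}\label{eq:M}
M\ge\|v\|_\infty^2+\kappa^\circ\|v\|_\infty/\delta.
\end{equation}
Then $B$ is a PCS matrix and $B\theta=v$.

Take limits as in Proposition \ref{prop:limit}, now for both the selected service $S$ and the unused service $S-D$. We get $x(0)=0$ and $\dot x=\rho-s+y$. Almost everywhere, $s$ maximizes $\ip{Bx}{\cdot}$ over $\conv\cS$, $y\ge0$, and $y_q=0$ if $x_q>0$. Also $\|x(t)\|_1\ge\delta t$. The error $e(t)=x(t)-t\kappa^\circ\theta$ satisfies
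\[
\frac12\frac{d}{dt}\ip{e}{Be}=\ip{Bx-t\kappa^\circ v}{p-s}+\ip{Bx-t\kappa^\circ v}{y}.
\]
The first term is nonpositive by the optimality of $s$ and of $p$. If $x_q=0$, then \eqref{eq:M} gives
\[
(Bx)_q\le-(M-\|v\|_\infty^2)\|x\|_1\le t\kappa^\circ v_q.
\]
So the second term is nonpositive too. Hence $e\equiv0$, and $X(t)/t\to\kappa^\circ\theta$.
\end{proof}

\begin{remark}
For parallel queues, ratios with zero entries can also be decided. A feasible $\theta$ with support $J$ is attained by an admissible matrix if and only if $r(\rho-\kappa^*\theta,v)=0$ for some nonzero $v\ge0$ supported in $J$. For necessity, the fixed point must be $\kappa^*\theta$ by efficiency, and we take $v=(B\theta)^+$. For sufficiency, scale $v$ so that $\ip v\theta=1$, and use \eqref{eq:design} on the coordinates in $J$ and the identity on the others.
\end{remark}

\subsection{Robustness with Respect to $\rho$}

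The matrix \eqref{eq:design} depends on $\rho$ only through the choice of an active constraint. Even this information is unnecessary if a small relative error is accepted.

\begin{theorem}\label{th:robust}
For $M\ge1$, the matrix $B_M=T^\top(\mu\mu^\top+ML)$ is admissible and depends on neither $\rho$ nor $\cS$. There is $C'=C'(\theta,R,\cS)$ such that its fixed point satisfies
\[
\|\eta-\kappa^*(\rho)\theta\|\le C'\kappa^*(\rho)/M
\]
for every overloaded $\rho$ for which $\theta$ is feasible.
\end{theorem}

\begin{proof}
We have $B_M=MT^\top\diag(\mu_q/\theta_q)-(M-1)T^\top\mu\mu^\top$, so the off-diagonal entries are nonpositive. Also $B_MT$ is symmetric and positive definite. Hence $B_M$ is admissible, and $\eta$ minimizes $\ip\mu\eta^2+M\ip{\eta}{L\eta}$ over $\Psi(\rho)$.

Write $\eta=k\theta+e$ with $k=\ip\mu\eta\ge0$, so that $e\perp\mu$. Comparison with $\kappa^*\theta$ gives
\[
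k^2+cM\|e\|^2\le(\kappa^*)^2,\qquad c=\min_q\mu_q/\theta_q.
\]
Since $T^{-1}(\rho-\eta)\in\cP$, \eqref{eq:normal} gives $\kappa^*\le k+\ip{v}{T^{-1}e}$. Only finitely many $v$ occur, so $0\le\kappa^*-k\le c'\|e\|$ with $c'=c'(\theta,R,\cS)$. Therefore $cM\|e\|^2\le2\kappa^*c'\|e\|$. This bounds both $\|e\|$ and $\kappa^*-k$ as required.
\end{proof}

One would like to remove the error while still ignoring the load, perhaps with nonlinear weights or by letting $M$ grow with time. We show that this cannot be done. Call a policy \emph{backlog-based} if $D(t)$ is a function of $(t,X(t))$. No regularity of that function is assumed.

\begin{theorem}\label{th:nogo}
Let $T=I$ and $\theta>0$, and suppose that $\cP$ has nonempty interior. The following are equivalent.
\begin{itemize}
\item[(i)] A single backlog-based policy, started empty, has $X(t)/t\to\kappa^*(\rho)\theta$ for every overloaded $\rho$ for which $\theta$ is feasible and every bounded trace with load $\rho$.
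\item[(ii)] Only one facet of $\cP$ lies outside the coordinate hyperplanes.
\end{itemize}
\end{theorem}

\begin{proof}
Under (ii), the same $v$ satisfies \eqref{eq:normal} for all loads, so one matrix \eqref{eq:design} gives (i).

Suppose that (i) holds and that there are two such facets. Their outer normals are nonnegative. Take $p^1,p^2$ in their relative interiors; the midpoint of $p^1$ and $p^2$ is then interior to $\cP$. Put $\eta=K\theta$ and $\rho^i=p^i+\eta$, with $K$ so large that $\bar\rho=(\rho^1+\rho^2)/2$ is overloaded. Then
\[
\kappa^*(\rho^1)=\kappa^*(\rho^2)=K>\kappa^*(\bar\rho).
\]
We reach a contradiction by building a bounded trace with load $\bar\rho$ on which $X(t)/t\to\eta$.

The arrivals can return the backlog to the ray. Given $X(t)$ and a positive integer $m\ge\|X(t)-t\eta\|/\min_q\eta_q$, set
\[
A(u)=D(u)+\eta+\big(t\eta-X(t)\big)/m,\qquad t\le u<t+m.
\]
These arrivals are nonnegative and uniformly bounded, and $X(t+m)=(t+m)\eta$. We call this a \emph{reset} of length $m$.

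Let $f_i(t)=\max_{t\le u\le2t}\|X(u)-u\eta\|$ for the trajectory that starts from $X(t)=t\eta$ and has constant arrivals $\rho^i$. We claim that $f_i(t)=o(t)$. Otherwise $f_i(t)\ge ct$ on an infinite set $\mathcal T$, for some $c>0$. Consider traces that equal $\rho^i$ except during resets. If there are finitely many resets, (i) gives $X(t)-t\eta=o(t)$. So we can successively choose $t_j\in\mathcal T$, with $t_j\ge4t_{j-1}$, and insert a reset of length $\lfloor2^{-j}t_j\rfloor$ that ends at $t_j$. The resets have density zero, so the resulting trace has load $\rho^i$. No reset occurs during $[t_j,2t_j)$, so the backlog deviates from the ray by at least $ct_j$ at some time in $[t_j,2t_j]$. This contradicts (i) and proves the claim.

Let $\Lambda(t)=\lceil\sqrt{t(1+f_1(t)+f_2(t))}\rceil$. Then $\Lambda(t)=o(t)$ and $1+f_1(t)+f_2(t)=o(\Lambda(t))$. Begin with a long reset, and repeat the following cycle. From $X(t)=t\eta$, apply for $\Lambda(t)$ slots whichever of $\rho^1,\rho^2$ has been used less so far, and then make a shortest reset. The resets have density zero, and the times spent at the two rates differ by $o(t)$. So the load is $\bar\rho$. Yet $X(t)-t\eta=o(t)$ throughout.
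\end{proof}

\section{Numerical Examples}\label{sec:ex}

\begin{example}\label{ex:two}
For two parallel queues, (A1) implies (A2). So the matrix
\[
B=\begin{pmatrix}1&-3\\0&1\end{pmatrix}
\]
is admissible, although $G(\one)=-1$. Take $\cS=\{e_1,e_2\}$ and $\rho=\one$. The fixed point is $\eta=(4/5,1/5)$, with $B\eta=(1/5,1/5)$. Since $G(\eta)=1/5$ and $\one\in\Psi(\rho)$, the limit does not minimize $G$.
\end{example}

\begin{example}
Let queues $1,\dots,k$ send all their output to queue $0$, and use unweighted MaxWeight, $B=I$. Then
\[
G(d)=\sum_{i=1}^k(d_i-d_0/2)^2+(1-k/4)d_0^2.
\]
For mixed $d$, some term of the sum exceeds $d_0^2/4$. So $B$ is admissible for $k\le5$. For $k\ge6$, the form is negative at $d=(2,1,\dots,1,-\eps)$ for small $\eps>0$. Thus the growth vector in overload is independent of the trace, for every service set, exactly when $k\le5$.
\end{example}

\begin{example}
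\citet[Section 4.1.2]{CAB} show that no diagonal matrix attains $\theta=\one/3$ when
\[
\cS=\{(1,0,1),\ (0,1,1),\ (\tfrac34,\tfrac34,2)\},\qquad\rho=(\tfrac{13}8,\tfrac{13}8,\tfrac52).
\]
In Theorem \ref{th:control}(ii) we have $\kappa^\circ=3$, $v=(2,2,-1)$ and $\delta\ge9/4$. So $M=7$ satisfies \eqref{eq:M}. After division by $3$, the resulting matrix is
\[
B=\begin{pmatrix}6&-1&-3\\-1&6&-3\\-3&-3&5\end{pmatrix}.
\]
It gives $X(t)/t\to(1,1,1)$ on every trace with load $\rho$, without withholding. If withholding is allowed, the active constraint is $s_1+s_2\le3/2$, and the matrix from part (i) lowers the common growth rate to $7/8$.
\end{example}

\section{Discussion and Conclusion}\label{sec:conc}

Conditions (A1) and (A2) describe exactly the linear weights under which an overloaded system always grows along one efficient ray. The same conditions give an error bound of optimal order at every time. These weights reach every feasible positive ratio at the least growth rate. Doing so exactly uses only the identity of an active constraint, and Theorem \ref{th:nogo} shows that backlog-based policies cannot in general dispense with information about the load.

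Two questions remain. The constant in \eqref{eq:rate} comes from compactness, and we do not estimate its dependence on $B$ and $\cS$. We also do not characterize the nonlinear weight functions for which the limit theorem holds.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:str}]
(i) Put $x=Td$, so that $x\le d$. Since $d=T^{-1}x$ has a positive entry, $x^+\ne0$. Since $B^{-1}\ge0$, some $q$ has $(Bx^+)_q>0$. The off-diagonal entries of $B$ are nonpositive, so $x_q>0$ and $(Bx)_q\ge(Bx^+)_q$. Thus $d_q>0$ and $(Hd)_q>0$. For the last assertion, take $d=T^{-1}x$.

(ii) A vector that is neither strictly positive nor strictly negative is zero or a limit of mixed vectors.

(iii) By down-closedness, we can raise $s_q$ to $s'_q$, or lower $s'_q$ to $s_q$, without leaving $\cP$.

(iv) Let $S'\in\bS$ be the selected vector after withholding. It has slack zero at $w=BX(t)$. The vector $D(t)$ differs from $S'$ only on $J=\{q:X_q(t)<S'_q\}$. So it is a convex combination of the vectors obtained from $S'$ by zeroing subsets of $J$. For $q\in J$, (A1) gives $w_q\le B_{qq}X_q(t)\le C$. Hence each of these vectors has bounded slack.
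\end{proof}

For Proposition \ref{prop:path} we need one more lemma. It says that a path cannot travel far by only exchanging nearly optimal service vectors, however long it runs.

\begin{lemma}\label{lem:rigid}
Let $a\in\R^Q$ and $\eps>0$, and let $z$ be Lipschitz on an interval. Suppose that, almost everywhere, $\dot z(t)$ lies in the span of the differences $S-S'$ of those members of $\bS$ whose slack at $a+Hz(t)$ is at most $\eps$. Then the range of $z$ has diameter at most $C\eps$.
\end{lemma}

\begin{proof}
We prove the statement with $\bS$ replaced by $\bS\cap\Phi$, by induction on the dimension of the face $\Phi$ of $\cP$. It is trivial for a vertex. Let $V$ be the span of $\Phi-\Phi$, and let $\pi$ be the orthogonal projection onto $V$.

First, $\pi H$ is injective on $V$. Suppose that $0\ne d\in V$ and $Hd\perp V$. Then $G(d)=0$, so by (A2) we may take $d\ge0$. Let $s$ be relatively interior to $\Phi$. For small $c>0$ both $s\pm cd$ lie in $\Phi$, so the box with these corners lies in $\cP$. Its center is in the face $\Phi$, hence so is the whole box. Thus $e_q\in V$, and $(Hd)_q=0$, whenever $d_q>0$. This contradicts Lemma \ref{lem:str}(i).

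Second, there is $c>0$ such that, for each unit $\xi\in V$, the members $S$ of $\bS\cap\Phi$ with $\ip\xi S\ge\max_\Phi\ip\xi\cdot-c$ lie in one proper face of $\Phi$. Otherwise, by compactness and the finiteness of $\bS$, some unit $\xi\in V$ would be maximized on all of $\Phi$, which is impossible.

Let $C_2$ be a constant that works for all proper faces of $\Phi$. Put $u(t)=\pi(a+Hz(t))$, and let $K$ be a large constant. If $\|u\|\le K\eps$ throughout, injectivity gives the result. Otherwise $\|u(t_0)\|>K\eps$ for some $t_0$. Consider the maximal interval around $t_0$ on which $\|z-z(t_0)\|\le(C_2+1)\eps$. On it, each $S\in\bS\cap\Phi$ with slack at most $\eps$ satisfies
\[
\ip{u(t_0)}{S}\ge\max_\Phi\ip{u(t_0)}{\cdot}-C_3\eps,
\]
where $C_3$ does not depend on $K$. If $K\ge C_3/c$, all these vectors lie in one proper face. By induction, $\|z-z(t_0)\|\le C_2\eps$ on the interval. By continuity, the interval is the whole domain.
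\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:path}]
If $z$ is an $\eps$-path, then $z(K\,\cdot)/K$ is an $(\eps/K)$-path for the same load. So if the proposition fails, there are $\eps_n$-paths $z_n$ on $[0,\bar t_n]$, for loads $\rho_n$, with
\[
\eps_n\to0,\qquad\max_t\|z_n(t)\|=1.
\]
Let $\eta_n,p_n,x_n,\alpha^n$ be the associated objects, and put $v_n=B\eta_n$. Write $p_n=\sum_{S\in\bS}\beta^n_SS$ as a convex combination, and define
\[
\gamma^n_S=r(S,v_n),\qquad r^n_S(t)=r(S,tv_n+Hz_n(t)),\qquad c^n_S(t)=r^n_S(t)-t\gamma^n_S.
\]
Then $\beta^n_S\gamma^n_S=0$ and $|c^n_S(t)|\le C\|z_n(t)\|$. In particular, for a constant $C_4$,
\begin{equation}\label{eq:last}
\text{$S$ is used at time $t$ only if }t\gamma^n_S\le C_4.
\end{equation}
Since $\alpha^n$ and $\beta^n$ both sum to one, every $w\in\R^Q$ satisfies
\begin{equation}\label{eq:basic}
\ip{w}{\dot z_n}=\sum_S(\alpha^n_S-\beta^n_S)\,r(S,w).
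\end{equation}

Call $S$ \emph{tight} if $\gamma^n_S=0$ for all large $n$ and $\max_tr^n_S(t)\to0$. Call it \emph{negligible} if it is not tight, $\beta^n_S=0$ for all large $n$, and $\int_0^{\bar t_n}\alpha^n_S\to0$. Call it \emph{free} otherwise. Pass to a subsequence with the fewest free vectors, and fix this classification. No free vector can then become tight or negligible along a further subsequence. We shall contradict this.

Enlarge $\eps_n\to0$ so that it also bounds the slacks of the tight vectors and the total use of all negligible vectors. Put
\[
\delta_n=\sum_{S\ \free}(\beta^n_S+\gamma^n_S).
\]
This sequence is bounded, since by \eqref{eq:last} a vector is negligible along any subsequence on which $\gamma^n_S\to\infty$.

\medskip\noindent\emph{Step 1: The paths move on the time scale $1/\delta_n$.}
For $t\le t'$ let $\omega=\eps_n+\delta_n(t'-t)$. We claim that
\begin{equation}\label{eq:mod}
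\|z_n(t')-z_n(t)\|+\sum_{S\ \free}\int_t^{t'}\alpha^n_S+\sum_S|c^n_S(t')-c^n_S(t)|\le C\omega.
\end{equation}
If no vector is tight, then $\delta_n\ge1$, and the bound on the first two terms is immediate. Otherwise fix a tight $S_0$ and write
\[
\dot z_n=\sum_S(\beta^n_S-\alpha^n_S)(S-S_0).
\]
Delete the terms $\beta^n_S$ with $S$ free and the terms $\alpha^n_S$ with $S$ negligible. This changes the path on $[t,t']$ by at most $C\omega$. Every vector that remains at time $u$ is tight, or is free and used at $u$. It therefore satisfies
\[
r(S,t'v_n+Hz_n(u))\le r^n_S(u)+(t'-u)\gamma^n_S\le\omega.
\]
Lemma \ref{lem:rigid}, applied to the modified path with $a=t'v_n$ and tolerance $C\omega$, bounds the first term of \eqref{eq:mod}.

Let $\Gamma$ be the smallest face of $\cP$ that contains the tight vectors. Their centroid is relatively interior to $\Gamma$, and the slack is affine and nonnegative on $\Gamma$. So each $S\in\bS\cap\Gamma$ has $r(S,w)\le C\max_{S'\text{ tight}}r(S',w)$ for all $w$, and is itself tight. Choose $w$ whose set of maximizers in $\cP$ is $\Gamma$. Then $r(S,w)$ is zero for tight $S$ and positive for the others. Integrating \eqref{eq:basic} now bounds the second term.

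For the third term, note that
\begin{equation}\label{eq:affine}
c^n_S(t)=\max_{S'\in\bS}\big(\ip{Hz_n(t)}{S'}-t\gamma^n_{S'}\big)-\ip{Hz_n(t)}{S},
\end{equation}
and that the term of $S'$ falls short of the maximum by $r^n_{S'}(t)$. A non-negligible $S'$ has $\gamma^n_{S'}\le\delta_n$, so its slack increases at a bounded rate. All slacks vanish at time $0$, and every interval of length $2\eps_n$ contains a time at which a non-negligible vector is used. Hence at every time some non-negligible vector has slack $O(\eps_n)$. Restricting the maximum in \eqref{eq:affine} to non-negligible vectors therefore changes it by $O(\eps_n)$. The restricted maximum changes by at most $C\omega$ between $t$ and $t'$. This proves \eqref{eq:mod}, with a constant that does not depend on $n$.

\medskip\noindent\emph{Step 2: Passing to the limit.}
Since $\max\|z_n\|=1$, \eqref{eq:mod} forces $\delta_n>0$ for large $n$. Along a subsequence, $\beta^n_S/\delta_n\to\beta_S$ and $\gamma^n_S/\delta_n\to\gamma_S$ for every free $S$. These limits sum to one.

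Take any $t_n\in[0,\bar t_n]$, and use the time variable $\tau\le0$ defined by $t=t_n+\tau/\delta_n$. Along a subsequence, $\delta_nt_n\to\ell\in[0,\infty]$. By \eqref{eq:mod} and the Arzel\`a--Ascoli argument, we may also assume that $z_n$, $c^n_S$ and $\int_{t_n}^t\alpha^n_S$ (for free $S$) converge locally uniformly in $\tau$. The limits $z$, $c_S$ and $y_S$ are Lipschitz on $[-\ell,0]$, or on $(-\infty,0]$ if $\ell=\infty$. We have $\|z\|\le1$ and $|c_S|\le C\|z\|$. If $\ell<\infty$, then $z(-\ell)=0$. Define
\[
E=\sum_{S\ \free}\beta_Sc_S,\qquad F=\sum_{S\ \free}\gamma_Sy_S.
\]
The function $F$ is nondecreasing. If $\beta_S>0$, then $\gamma^n_S=0$ and $c^n_S=r^n_S$ for large $n$. So every term of $E$ is nonnegative.

\medskip\noindent\textbf{Claim.} \emph{For every choice of $t_n$, we have $E(0)=0$. If $\ell<\infty$, then $F$ is constant.}
\medskip

The Claim gives the contradiction. If some $\beta_S>0$, let $t_n$ maximize $r^n_S$. Then $E(0)=0$ shows that $S$ is tight along a subsequence. If some $\gamma_S>0$, let $t_n=\min\{\bar t_n,C_4/\gamma^n_S\}$. Then $\ell<\infty$, so $y_S$ is constant. By \eqref{eq:last}, $S$ is negligible along a subsequence. It remains to prove the Claim.

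\medskip\noindent\emph{Step 3: Energy relations.}
Call an interior time \emph{regular} if all the limit functions are differentiable there. Integrate \eqref{eq:basic} and let $n\to\infty$. At regular $\tau$ we obtain
\begin{equation}\label{eq:lim1}
\ip{w}{\dot z(\tau)}=\sum_{S\ \free}r(S,w)\big(\dot y_S(\tau)-\beta_S\big),\quad\text{provided $r(S,w)=0$ for all tight $S$.}
\end{equation}
We also have, for every $\tau'$,
\begin{equation}\label{eq:lim2}
\ip{Hz(\tau')}{\dot z(\tau)}=\sum_{S\ \free}c_S(\tau')\big(\dot y_S(\tau)-\beta_S\big).
\end{equation}
To see this, fix a bounded $\tau$-interval, and let $u^n_S=\int(\alpha^n_S-\beta^n_S)\,dt$ over it. The increment of $z_n$ is $-\sum_Su^n_SS$, and $\sum_Su^n_S=0$. By \eqref{eq:affine}, the inner product of this increment with $Hz_n(\tau')$ is $\sum_Su^n_Sc^n_S(\tau')$. The free terms converge, and the negligible terms tend to zero. Since $c^n_S$ is affine in $S$, the sum of the tight terms depends on their coefficients only through $\sum_{S\text{ tight}}u^n_S(1,S)$. This vector is bounded, so those coefficients can be replaced by bounded ones. As $c^n_S\to0$ for tight $S$, the tight terms contribute $o(1)$. This proves \eqref{eq:lim2}.

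Suppose $\tau$ is regular and $\dot y_S(\tau)>0$. Then $S$ is used at times $\tau_n\to\tau$, so $r^n_S(\tau)\to0$ by \eqref{eq:mod}. Since $c^n_S\le r^n_S$ and $r^n_S\ge0$, it follows that $c_S(\tau)\le0$ and that
\[
c_S(\tau')-c_S(\tau)+\gamma_S(\tau'-\tau)\ge0\quad\text{for all }\tau'.
\]
Hence $\dot c_S(\tau)=-\gamma_S$. Evaluating \eqref{eq:lim2} and its $\tau'$-derivative at $\tau'=\tau$ now gives
\begin{equation}\label{eq:energy}
\ip{Hz}{\dot z}\le-E,\qquad\dot E+\dot F=-G(\dot z).
\end{equation}

\medskip\noindent\emph{Step 4: Signs of the velocity.}
Call a regular $\tau$ \emph{busy} if $x_n(\tau)$ does not tend to zero. We show that, for busy $\tau$ and regular $\tau'$,
\begin{equation}\label{eq:sign}
\text{neither $\dot z(\tau)$ nor $\dot z(\tau)-\dot z(\tau')$ is strictly positive.}
\end{equation}
Take a subsequence on which $\|x_n(\tau)\|$ is bounded away from zero and $x_n(\tau)/\|x_n(\tau)\|\to\xi$. Then $\xi\ge0$, so $w=(B\xi)^+$ is nonzero by Lemma \ref{lem:str}(i). If $S$ is tight or $\dot y_S(\tau)>0$, then $r^n_S(\tau)\to0$, so $r(S,B\xi)=0$. By \eqref{eq:plus}, $r(S,w)=0$. Now \eqref{eq:lim1} gives
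\[
\ip{w}{\dot z(\tau)}=-\sum_{S\ \free}\beta_Sr(S,w)\le\min\{0,\ip{w}{\dot z(\tau')}\},
\]
which proves \eqref{eq:sign}.

Suppose \eqref{eq:sign} holds for all regular $\tau,\tau'$ in $(a,b)$. Then $G(\dot z(\tau)-\dot z(\tau'))\ge0$ by Lemma \ref{lem:str}(ii). Integrating in both variables gives $(b-a)\int_a^bG(\dot z)\ge G(z(b)-z(a))$. By \eqref{eq:energy},
\begin{equation}\label{eq:jensen}
E(b)-E(a)\le-\frac{G(z(b)-z(a))}{b-a}.
\end{equation}

\medskip\noindent\emph{Step 5: Paths that start at zero.}
Along a subsequence, either all $\eta_n$ are nonzero or all are zero.

Suppose first that they are nonzero. Then $v_n^+\ne0$, and $\ip{v_n^+}{\dot z_n}\ge0$ because $r(p_n,v_n^+)=0$. Taking a limit point of $v_n^+/\|v_n^+\|$ shows that $\dot z$ is never strictly negative. Let $\tau$ be regular and not busy. For $\tau'<\tau$,
\[
z_n(\tau')-z_n(\tau)\ge T^{-1}\big(x_n(\tau')-x_n(\tau)\big)\ge-o(1)\one,
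\]
so $\dot z(\tau)\le0$. These two facts show that \eqref{eq:sign} holds at $\tau$ as well. Thus \eqref{eq:jensen} holds on every interval, and $G(\dot z)\ge0$ almost everywhere. If $\ell<\infty$, then $E+F$ is nonincreasing and $E(-\ell)=0$. Since $E\ge0$ and $F$ is nondecreasing, the Claim follows in this case.

Suppose next that all $\eta_n$ are zero. Then $F=0$, $z\ge0$ and $c_S=r(S,Hz)$. Tight vectors have slack zero at $Hz$, and a regular time is busy exactly when $z\ne0$. Assume $E(0)>0$, so that $z(0)\ne0$. We show that $z$ has no zero. If $a<0$ were its last zero, \eqref{eq:jensen} would give $G(z(0))\le-|a|E(0)$. On the other hand, integrating \eqref{eq:lim2} with $\tau'=0$ gives
\[
G(z(0))=\sum_{S\ \free}r(S,Hz(0))\big(y_S(0)-y_S(a)\big)-|a|E(0).
\]
So every free $S$ with $y_S(0)>y_S(a)$ has slack zero at $Hz(0)$, and hence at $w=(Hz(0))^+$. Integrating \eqref{eq:lim1} over $[a,0]$ gives $\ip{w}{z(0)}\le0$. This contradicts Lemma \ref{lem:str}(i). Therefore $z$ has no zero, $\ell=\infty$, and every regular time is busy.

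\medskip\noindent\emph{Step 6: Paths with an infinite past.}
In both cases, the Claim can fail only if $\ell=\infty$, $E(0)>0$, and \eqref{eq:jensen} holds for all $a<b\le0$. Since $z$ is bounded, \eqref{eq:jensen} gives $E(b)\le\liminf_{a\to-\infty}E(a)$ for every $b$. So the bounded function $E$ has a limit $E_\infty\ge E(0)>0$ at $-\infty$.

Let $\bar z:\R\to\R^Q$ be a locally uniform limit of the translates $z(\cdot-k)$ along a sequence $k\to\infty$. It is bounded and Lipschitz. From \eqref{eq:jensen} and \eqref{eq:energy}, for all $a<b$,
\begin{equation}\label{eq:final}
G(\bar z(b)-\bar z(a))\le0,\qquad\int_a^b\ip{H\bar z}{\dot{\bar z}}\,d\tau\le-E_\infty(b-a).
\end{equation}
By (A2), any two values of $\bar z$ are comparable in the componentwise order. With $m=\ip{\one}{\bar z}$, we therefore have $\|\bar z(b)-\bar z(a)\|_1=|m(b)-m(a)|$. So $\bar z=\psi\circ m$ for a Lipschitz function $\psi$ on a bounded interval. By a change of variable,
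\[
\int_a^b\ip{H\bar z}{\dot{\bar z}}\,d\tau=\int_{m(a)}^{m(b)}\ip{H\psi(u)}{\psi'(u)}\,du.
\]
The right side is bounded uniformly in $a$ and $b$. This contradicts \eqref{eq:final}, and proves the Claim and the proposition.
\end{proof}

\end{document}
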